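\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\kk}{\mathbf k}
\newcommand{\U}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\nn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ch}{char}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Koszul special envelopes of Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the special universal envelope of a finite-dimensional Jordan algebra with radical squared zero is Koszul over every perfect field, characteristic two included, and that this statement fails over every imperfect field. We then allow radicals of any nilpotency index and give exact criteria for the envelope to be Koszul for monomial Jordan algebras and for local Jordan algebras.
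\end{abstract}

\maketitle

\section{Introduction}

Jordan algebras were introduced in the 1930s as an axiomatic model for the observables of quantum mechanics. The basic example is the algebra $A^+$ obtained from an associative algebra $A$ by keeping only the product $x\circ y=xy+yx$. In characteristic two this product carries too little information, and following McCrimmon one keeps instead the operation $P_xy=xyx$. The resulting quadratic Jordan algebras agree with the classical ones in every other characteristic.

A \emph{special}, or \emph{one-sided}, module over a unital Jordan algebra $J$ is a vector space $V$ with a unital homomorphism $J\to\operatorname{End}(V)^+$. Such modules are the modules over an associative algebra $\U(J)$, the \emph{special envelope}, which is also denoted by $U_{\frac12}(J)$. Jacobson determined the representations of semisimple Jordan algebras in \cite{Jac54}, see also \cite{Jac68}. The next case, $\Rad^2J=0$, was taken up by Kashuba, Ovsienko and Shestakov \cite{KOSh}, who showed that $\Rad^2\U(J)=0$ for algebras of matrix type.

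In \cite{KS} Kashuba and Serganova treated all finite-dimensional Jordan algebras with $\Rad^2J=0$ over an algebraically closed field of characteristic zero. They found the quiver with relations of $\U(J)$ and proved that $\U(J)$ is Koszul \cite[Theorem 4.21]{KS}. Their proof passes to the Tits-Kantor-Koecher Lie algebra and uses the Levi decomposition and complete reducibility.

In this paper we extend that theorem in two directions. First, we determine the fields over which it holds. We show that $\U(J)$ is Koszul over an arbitrary field whenever $\Rad^2J=0$ and $J/\Rad J$ is separable (Theorem~\ref{main}). We assume neither that the radical splits off nor that it is completely reducible. It follows that the theorem holds for all $J$ over $\kk$ if and only if $\kk$ is perfect (Corollary~\ref{perfect}).

Second, we go beyond $\Rad^2J=0$. An associative algebra with radical squared zero is a quadratic monomial algebra, and all of these are Koszul. We consider the corresponding class of Jordan algebras, in which only some products of generators are required to vanish. Their radicals can have any nilpotency index. Their envelopes are not always Koszul, and Theorem~\ref{monomial} gives a necessary and sufficient combinatorial condition; the theorem of \cite{KS} is the case in which all products vanish. We also prove a converse: if $J/\Rad J=\kk$ and $\ch\kk\ne2$, then $\U(J)$ is Koszul only when $\Rad^2J=0$ (Theorem~\ref{local}). We do not obtain a criterion for every Jordan algebra. That problem contains the same problem for all finite-dimensional associative algebras (Remark~\ref{universal}).

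Our main tool is the Peirce decomposition, combined with the observation that a product of two elements of a square-zero ideal is central in $\U(J)$. This is an associative counterpart of the central extension in \cite[Lemma 4.1]{KS}. In characteristic zero the building blocks and the product decomposition of Section~\ref{split} are due to Kashuba and Serganova. We also borrow from them the device of coloring arrows.

\section{Jordan algebras and their special envelopes}

In this section we fix notation and recall standard facts, for which we refer to \cite{Jac81,McC71,McC78}. A Jordan algebra is a unital quadratic Jordan algebra over a field $\kk$. Jordan algebras and bimodules are finite-dimensional, with the possible exception of the algebras $J_\Gamma$ of Section~\ref{larger}. We write
$$\{x,y,z\}=P_{x+z}y-P_xy-P_zy,\qquad x^2=P_x1,\qquad x\circ y=\{x,1,y\}.$$
The envelope $\U(J)$ is generated by the vector space $J$ subject to $1_J=1$ and $xyx=P_xy$. It is finite-dimensional, commutes with extension of scalars, and has an involution fixing $J$. We denote an element of $J$ and its image in $\U(J)$ by the same letter. Juxtaposition always means the associative product.

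An ideal $N$ has \emph{square zero} if $P_NJ=0$. The identity $\{m,m',x\}=m\circ(m'\circ x)-\{m,x,m'\}$ then gives $\{N,N,J\}=0$. For $\ch\kk\neq2$ the condition is equivalent to $N\circ N=0$. Such an ideal is a unital bimodule over $S=J/N$, so one can form the split null extension $S\ltimes N$. We say that $J$ \emph{splits} if $N$ has a complementary unital subalgebra; then $J\simeq S\ltimes N$. An algebra is \emph{separable} if it becomes a direct sum of simple algebras over $\bar\kk$. Over a perfect field $J/\Rad J$ is always separable.

For invertible $u\in J$, the \emph{isotope} $J^{(u)}$ has operators $P_xP_u$ and unit $u^{-1}$. It has the same square-zero ideals as $J$. The map $x\mapsto xu$ induces an isomorphism
\begin{equation}\label{isotope}
\U(J^{(u)})\simeq\U(J),
\end{equation}
whose inverse is the analogous map for $J=(J^{(u)})^{(u^{-2})}$.

Orthogonal idempotents $e_1,\dots,e_r$ with sum $1$ lift modulo nil ideals and define a Peirce decomposition $J=\bigoplus_{a\le b}J_{ab}$. They remain orthogonal idempotents in $\U=\U(J)$, and $J_{ab}$ maps into $e_a\U e_b+e_b\U e_a$.

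Let $(Y,q)$ be a quadratic space, possibly degenerate, with Clifford algebra $C=C_0\oplus C_1$. Put
$$J(Y,q)=\left\{\begin{pmatrix}\lambda&y\\y&\mu\end{pmatrix}:\lambda,\mu\in\kk,\ y\in Y\right\}\subset\begin{pmatrix}C_0&C_1\\C_1&C_0\end{pmatrix}^+.$$
Any Jordan algebra with Peirce decomposition $\kk e_1\oplus Y\oplus\kk e_2$ in which $y^2=q(y)1$ for $y\in Y$ is isomorphic to $J(Y,q)$. Indeed, the Peirce rules determine all products; in particular
$$P_yy'=y\circ P_{e_1}(y\circ y')-y'\circ P_{e_2}y^2.$$
The algebra $J(Y,q)$ and its isotopes are Jordan algebras of quadratic forms with base point. In such an algebra $P_xy$ is a linear combination of $x$, $y$ and the unit, so \emph{every subspace containing the unit is a subalgebra}.

\begin{lem}\label{clifford}
$\U(J(Y,q))=\begin{pmatrix}C_0&C_1\\C_1&C_0\end{pmatrix}$.
\end{lem}
\begin{proof}
The algebra on the right is generated by $J(Y,q)$ and has dimension $2\dim C$. The relations $ye_1=e_2y$ and $y^2=q(y)$ show that the envelope has at most this dimension.
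\end{proof}

\begin{thm}[{\cite[\S\S1, 17]{Loos}}]\label{classification}
Over an algebraically closed field of any characteristic, a simple Jordan algebra is isotopic to one of the following:
\begin{enumerate}
\item the field $\kk$;
\item $J(X,q)$, where $X\neq0$ is the orthogonal sum of a hyperbolic space and an anisotropic space of dimension at most one;
\item the algebra $H_n(\mathcal C)$, $n\ge3$, of Hermitian matrices with scalar diagonal over a composition algebra $\mathcal C$, which is associative if $n>3$.
\end{enumerate}
\end{thm}

These algebras have \emph{degree} $1$, $2$ and $n$ respectively. We call a direct sum of them \emph{standard}, and its diagonal matrix units $e_a$ its \emph{frame}. If $e_a\ne e_b$ lie in the same simple ideal, there is an element $u$ of the Peirce space $(a,b)$ with $u^2=e_a+e_b$. The envelope of a separable Jordan algebra is separable; a proof valid in all characteristics is given in the Appendix.

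A graded $\kk$-algebra $A=\bigoplus_{n\ge0}A_n$ with $A_0$ semisimple is \emph{Koszul} if $\Tor^A_i(A_0,A_0)$ is concentrated in degree $i$ for all $i$. An ungraded algebra is called Koszul if it admits such a grading. In the finite-dimensional case that grading identifies $A$ with the graded algebra $\gr A$ of the radical filtration. For graded algebras with $A_0=B_0$, we write $A\sqcap B=A_0\oplus A_+\oplus B_+$, where $A_+B_+=B_+A_+=0$.

\section{Special modules over split null extensions}\label{split}

Let $M$ be a unital bimodule over a Jordan algebra $S$. The algebra $D=\U(S\ltimes M)$ is graded, with $S$ in degree $0$ and $M$ in degree $1$. We have $D_0=\U(S)$. The $D_0$-bimodule $\Omega(M)=D_1$ is generated by $M$ subject to
$$sms=P_sm,\qquad ss'm+ms's=\{s,s',m\}.$$
Thus $\Omega$ is an additive functor. Since $sm+ms\in M$, we have $D_1=D_0M=MD_0$.

\begin{lem}\label{central}
The algebra $D$ is the quotient of $T_{D_0}(\Omega(M))$ by the relations $msm=0$, where $m\in M$ and $s\in S$. All products $mm'$ with $m,m'\in M$ are central in $D$.
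\end{lem}
\begin{proof}
These relations hold in $D$. They imply $m^2=0$, hence $mm'=-m'm$ and $mm'm=0$. They also imply
$$0=m(s\circ m')+(s\circ m')m=(msm'+m'sm)+mm's+sm'm=mm's-smm'.$$
So the remaining defining relations, $mm'm=0$ and $mm's+sm'm=0$, follow from them. The element $mm'$ commutes with $S$ by the last computation, and with $M$ by anticommutativity.
\end{proof}

\begin{Cor}\label{annihilator}
The space $K(M)=\{m\in M: mM=0\text{ in }D\}$ is a subbimodule. The ideal of $D$ that it generates lies in $D_1$ and annihilates $D_+$ on both sides. In particular, $D\to\U(S\ltimes M/K(M))$ is bijective in degrees $\ge2$.
\end{Cor}
\begin{proof}
Since $D_1=D_0M=MD_0$, the space $K(M)$ is the preimage in $M$ of the two-sided annihilator of $D_+$, which is an ideal.
\end{proof}

For the rest of this section $\kk$ is algebraically closed and $S=\bigoplus_cS_c$ is standard, with simple ideals $S_c$. Let $M_{ab}$ be the Peirce spaces of $M$ relative to the frame. Let $M^{cd}$ be those relative to the units $f_c$ of the $S_c$; they are subbimodules.

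\begin{lem}\label{peirce}
Let $m\in M_{ab}$ and $m'\in M_{a'b'}$.
\begin{enumerate}
\item If $\{a,b\}\ne\{a',b'\}$, then $mm'=0$.
\item If the simple ideal containing $e_a$ contains a frame idempotent $e_i$ with $i\notin\{a,b\}$, then $e_amm'=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $z=mm'$ is central, $z=\sum_{i,j}e_ime_jm'e_i$. A term of this sum vanishes unless $\{i,j\}=\{a,b\}=\{a',b'\}$, which proves (1). In (2) we have $e_iz=0$. Choose $u\in S_{ai}$ with $u^2=e_a+e_i$. Then $e_a=ue_iu$, so $e_az=ue_izu=0$.
\end{proof}

Hence $M_{ab}\subset K(M)$, unless $e_a$ or $e_b$ spans an ideal of degree one, or $e_a,e_b$ are the two idempotents of an ideal of degree two. Let $K_0\subset K(M)$ be the subbimodule generated by all $M_{ab}$ outside these exceptions. Each nonzero component $(M/K_0)^{cd}$ is of one of the following types.

\begin{enumerate}
\item[I.] A bimodule $W$ over an ideal $S'\simeq\kk$.
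\item[II.] A bimodule $W=W_{12}$ over $S'=J(X,q)$. Here $S'$ is either a simple ideal of degree two, or a sum of two ideals of degree one, in which case $X=0$.
\item[III.] A bimodule $M^{cd}$ over $S'=S_c\oplus S_d$, where $S_c=\kk e$ and $S_d$ has degree at least two.
\end{enumerate}

We call the envelope of the split null extension of $S'$ by such a component a \emph{block}. Blocks of types I and II are called \emph{exterior}. We now compute the basic algebras of the blocks. Paths are composed from right to left.

\begin{lem}\label{exterior}
For type I, and for type II with $\dim X$ odd, the basic algebra is $\Lambda(W)$. For type II with $\dim X$ even, it has two vertices and two opposite arrows $w^+,w^-$ depending linearly on $w\in W$, with relations $w^+w^-=w^-w^+=0$ for all $w\in W$. In each case every subspace of $W$ is a subbimodule.
\end{lem}
\begin{proof}
Type I is immediate from Lemma~\ref{central}. In type II we have $X\circ W\subset W_{11}+W_{22}=0$. Therefore $S'\ltimes W=J(X\oplus W,q)$, where $q(x+w)=q(x)$, and the last assertion follows. Write $X=H\perp X'$ with $H$ hyperbolic and $\dim X'\le1$. The Clifford algebra of $X\oplus W$ is the graded tensor product of $C(H)$, $C(X')$ and $\Lambda(W)$, and $C(H)$ is a matrix superalgebra. An even primitive idempotent of $C(H)$ is a full idempotent of the algebra in Lemma~\ref{clifford}, and cutting by it reduces us to $H=0$.

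If $X'=0$, take $w^+=e_1w$ and $w^-=e_2w$. If $X'=\kk x$ with $x^2=1$, then $e_1$ is a full idempotent. The corresponding corner is the even Clifford algebra, which is the exterior algebra on $xW$.
\end{proof}

In type III the operation $s\circ m$ makes $M^{cd}$ a special $S_d$-module, and this structure determines the bimodule. Write $M^{cd}=\bigoplus_LL\otimes W_L$, where $L$ runs over the simple special $S_d$-modules. The dual $L^*$ is again a special module. Fix nonzero pairings $L\times L^*\to\kk$ with $\langle sv,v'\rangle=\langle v,sv'\rangle$. For $L\not\simeq L^*$ we take the pairings attached to $L$ and $L^*$ to be transposes of each other. We call $L$ \emph{alternating} if $L\simeq L^*$ and $\langle v,sv\rangle=0$ for all $v\in L$ and $s\in S_d$.

\begin{lem}\label{bridge}
A block of type III has vertices $[e]$ and $[L]$, and arrows $a_w:[e]\to[L]$ and $b_w:[L^*]\to[e]$ depending linearly on $w\in W_L$. The relations are $a_wb_{w'}=0$ for all $w,w'$, together with the following ones for $w\in W_L$, $w'\in W_{L^*}$:
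\begin{enumerate}
\item[(a)] $b_wa_{w'}=-b_{w'}a_w$, if $L\not\simeq L^*$;
\item[(b)] $b_wa_{w'}=b_{w'}a_w$, if $L$ is alternating;
\item[(c)] $b_wa_w=0$ and $b_wa_{w'}=-b_{w'}a_w$, if $L\simeq L^*$ is not alternating.
\end{enumerate}
\end{lem}
\begin{proof}
Assume $S=S'$ and $M=M^{cd}$, and put $f=f_d$ and $E=\U(S_d)$. Then $D_1=fD_1e\oplus eD_1f$. The map $m\mapsto me$ is an epimorphism of left $E$-modules $M\to fD_1e$. It is injective, because $S\ltimes M$ maps to $\left(\begin{smallmatrix}E&M\\0&\kk\end{smallmatrix}\right)^+$. By the involution, $m\mapsto em$ identifies $eD_1f$ with $M$, regarded as a right $E$-module. This gives the arrows.

Lemma~\ref{peirce}(2) gives $fD_2=0$, that is, $a_wb_{w'}=0$. This accounts for the relations $mem=0$. It remains to impose $msm=0$ for $s\in S_d$; these elements lie in $eD_1f\otimes_EfD_1e$. The tensor product over $E$ of the right module $L$ and a simple left module $L'$ is zero unless $L'\simeq L^*$. In that case the pairing identifies it with $\kk$. With the corresponding normalization of the arrows, $m=v\otimes w$ and $m'=v'\otimes w'$ satisfy
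$$msm'=\langle v,sv'\rangle\, b_wa_{w'}.$$
Thus the relations are $\langle v,sv\rangle b_wa_w=0$ for self-dual $L$, and
$$\langle v,sv'\rangle\, b_wa_{w'}+\langle v',sv\rangle\, b_{w'}a_w=0.$$
This gives (a). For self-dual $L$ the form is symmetric or skew-symmetric by Schur's lemma. If $L$ is alternating, it is skew-symmetric, which gives (b). If the form is skew-symmetric and $\ch\kk\neq2$, then $L$ is alternating. Hence in the remaining case the form is symmetric, which gives (c).
\end{proof}

\begin{prop}\label{product}
Let $\fk$ be the ideal of $D$ generated by $K_0$. Then $D$ is the $\sqcap$-product of the square-zero extension $D_0\ltimes\fk$ and the algebras $\U(S\ltimes(M/K_0)^{cd})$.

Thus the quiver $Q$ of $D$ has the simple special $S$-modules as vertices. Its arrows are those of the blocks and those of $\fk$. Its relations are those of Lemmas~\ref{exterior} and~\ref{bridge}, together with all paths of length two that do not lie in a single block.
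\end{prop}
\begin{proof}
By Corollary~\ref{annihilator}, the ideal $\fk$ lies in $D_1$ and annihilates $D_+$. It has a bimodule complement in $D_1$, because $D_0$ is separable. Hence $D\simeq(D/\fk)\sqcap(D_0\ltimes\fk)$. In $D/\fk=\U(S\ltimes M/K_0)$, products of distinct components vanish by Lemma~\ref{peirce}(1). By Lemma~\ref{central}, the other relations involve one component each.
\end{proof}

Choose bases of the spaces $W$ and $W_L$, and of the spaces of arrows of $\fk$. The resulting set $\cR$ of relations consists of \emph{zero relations}, which are paths of length two, and \emph{commutation relations} $xy=\pm x'y'$. The two sides of a commutation relation are cycles obtained from each other by exchanging two distinct basis vectors. Each path of length two occurs in at most one relation. In a block of type III the commutation relations begin and end at $[e]$, while the paths with middle vertex $[e]$ are zero. Consequently:

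\begin{itemize}
\item[$(\dagger)$] If $xy$ occurs in a commutation relation, and $z$ is an arrow that does not lie in a common exterior block with $x$, then $zx$ and $yz$ are zero relations whenever they are paths.
\end{itemize}

\begin{lem}\label{groebner}
Let $(Q,\cR)$ be as above, with an arbitrary $D_0$-bimodule in place of $\fk$. Let $\cR'\subset\cR$ contain all commutation relations and all relations within each exterior block. Suppose that for every commutation relation $xy=\pm x'y'$ and every $z$ as in $(\dagger)$,
\begin{equation}\label{closure}
zx\in\cR'\iff zx'\in\cR',\qquad yz\in\cR'\iff y'z\in\cR'.
\end{equation}
Then $\cR'$ is a Gr\"obner basis and $\kk Q/(\cR')$ is Koszul. In particular, this holds for $\cR'=\cR$.
\end{lem}
\begin{proof}
Order the basis vectors, order the arrows compatibly, and order paths by length and then lexicographically. By the diamond lemma \cite{Berg} we must resolve each path of length three whose two subpaths of length two are leading terms.

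If both subpaths are zero relations, there is nothing to check. If the path lies in an exterior block, it resolves as in an exterior algebra. Otherwise, by $(\dagger)$ and up to symmetry, the path is $zxy$, where $zx\in\cR'$ and $xy$ rewrites to $\pm x'y'$. Then $zx'\in\cR'$ by \eqref{closure}, so both reductions give zero.

A quotient of a path algebra with a quadratic Gr\"obner basis is Koszul \cite{Pr,GH}. For $\cR'=\cR$, condition \eqref{closure} follows from $(\dagger)$.
\end{proof}

\section{Jordan algebras with radical squared zero}

In this section $\kk$ is arbitrary, $N$ is a square-zero ideal of $J$, and $S=J/N$ is separable. Put $A=\U(J)$, $D=\U(S\ltimes N)$ and $K=K(N)$. By Corollary~\ref{annihilator}, $K$ is an ideal of $J$. We do not assume that $J$ splits; the following lemma is the substitute.

\begin{lem}\label{splitting}
The extension $J/K\to S$ splits.
\end{lem}
\begin{proof}
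Write $\bar J=J/K$ and $\bar N=N/K$. Fix a linear section $\sigma:S\to\bar J$ with $\sigma(1)=1$. For $\delta\in\Hom_\kk(S,\bar N)$, the map $\sigma+\delta$ is a homomorphism if and only if $\delta(1)=0$ and
$$P_{\sigma(s)}\sigma(s')-\sigma(P_ss')=\delta(P_ss')-P_s\delta(s')-\{s,s',\delta(s)\}.$$
Imposing this equation and its polarization in $s$ on a basis gives a system of linear equations over $\kk$. The formation of $K$ commutes with extension of scalars. We may therefore assume that $\kk$ is algebraically closed.

Lift the units of the simple ideals $S_c$ to orthogonal idempotents $f_c\in\bar J$. It suffices to split each extension $\bar J_c=P_{f_c}\bar J\to S_c$. If $S_c$ has degree one, take $\kk f_c$. For the other cases, choose an invertible $u\in\bigoplus_c\bar J_c$ such that the corresponding isotope of $S$ is standard. This isotopy does not change $K$, since the isomorphism \eqref{isotope} for $S\ltimes N$ preserves the annihilator of $D_+$. So we may use the inclusion $K_0\subset K$ in the isotope.

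If $S_c$ has degree at least three, we obtain $P_{f_c}\bar N=0$, and there is nothing to prove. If $S_c$ has degree two, lift its frame to the isotope of $\bar J_c$. Since $\bar N_{11}=\bar N_{22}=0$, this isotope has the form $\kk e_1\oplus Y\oplus\kk e_2$. For $y\in Y$, the square $y^2$ is determined by its image in $S_c$, so it is a multiple of the unit. Thus $\bar J_c$ is isotopic to some $J(Y,q)$. Any vector space complement of $P_{f_c}\bar N$ in $\bar J_c$ containing $f_c$ is then a subalgebra.
\end{proof}

\begin{prop}\label{nonsplit}
There is a $\U(S)$-bimodule $\fk$ such that
$$\U(J)\simeq\U(S\ltimes N/K)\sqcap(\U(S)\ltimes\fk).$$
\end{prop}
\begin{proof}
The ideal of $A$ generated by $N$ is $\nn=AN=NA$. It is nilpotent, because the elements of $N$ have square zero, and $A/\nn=\U(S)$ is separable. So $\nn=\Rad A$. The classes of $S$ in $A/\nn$ and of $N$ in $\nn/\nn^2$ generate $\gr A$ and satisfy the defining relations of $D$. Therefore
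$$\dim\nn^2\le\dim D_{\ge2}.$$

By Lemma~\ref{splitting} there is an epimorphism $\pi:A\to B=\U(S\ltimes N/K)$. It maps $\nn^2$ onto $B_{\ge2}$, and $B_{\geq2}\simeq D_{\ge2}$ by Corollary~\ref{annihilator}. Hence $\pi$ is injective on $\nn^2$, and $\fk=\ker\pi$ embeds in $\nn/\nn^2$.

By the Wedderburn-Malcev theorem, $A/\nn^2\simeq\U(S)\ltimes\nn/\nn^2$. The subbimodule $\fk$ of $\nn/\nn^2$ is a direct summand. Projecting onto it gives a homomorphism $A\to\U(S)\ltimes\fk$ that is the identity on $\fk$. Together with $\pi$, it embeds $A$ into $B\sqcap(\U(S)\ltimes\fk)$. The dimensions agree.
\end{proof}

\begin{thm}\label{main}
Let $J$ be a finite-dimensional Jordan algebra over an arbitrary field, with a square-zero ideal $N$ such that $J/N$ is separable. Then $\U(J)$ is a Koszul algebra with degree zero part $\U(J/N)$. Over $\bar\kk$, its basic algebra is given by a quiver with relations of the form described in Proposition~\ref{product}, and these relations form a quadratic Gr\"obner basis.
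\end{thm}
\begin{proof}
Proposition~\ref{nonsplit} provides the grading. Since $\Tor$ commutes with extension of scalars, we may assume $\kk=\bar\kk$. By \eqref{isotope}, applied to $S\ltimes N/K$, we may assume that $S$ is standard. Now apply Proposition~\ref{product} to $N/K$, add the arrows of $\fk$, and use Lemma~\ref{groebner}.
\end{proof}

\begin{Cor}\label{perfect}
A field $\kk$ is perfect if and only if $\U(J)$ is a Koszul $\kk$-algebra for every finite-dimensional Jordan algebra $J$ over $\kk$ with $\Rad^2J=0$.
\end{Cor}
\begin{proof}
One direction is Theorem~\ref{main}. Suppose that $\ch\kk=p$ and $t\in\kk\setminus\kk^p$. Put $B=\kk[x]/((x^p-t)^2)$. The Jordan algebra $B^+$ has square-zero radical and is spanned by the powers of $x$, so $\U(B^+)=B$. Every element of $x+\Rad B$ has $p$-th power $x^p\neq t$. Hence $\Rad B$ has no complementary $\kk$-subalgebra, and $B$ has no Koszul grading.
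\end{proof}

Passing to $\gr\U(J)$ does not remove the need for separability.

\begin{ex}
Let $p$ be odd, $\kk=\mathbb F_p(t_1,\dots,t_4)$, and $F=\kk(a_1,\dots,a_4)$ with $a_i^p=t_i$. Put $B=\U(F^+)$. For $x,a,b\in F$ we have in $B$
$$[x,[a,b]]=(x\circ a)\circ b-(x\circ b)\circ a=0,\qquad [a,b]^2=a\circ P_ba-P_ab^2-P_ba^2=0.$$
So the commutators generate a nilpotent ideal. The quotient by it is $F$, so it is $\Rad B$. The inclusion of $F$ into the even differential forms of $F/\kk$, with the Fedosov product $\omega\eta-d\omega\,d\eta$ (see \cite{CQ}), is a Jordan homomorphism. It sends $[a_1,a_2][a_3,a_4]$ to $4\,da_1da_2da_3da_4\ne0$. Hence $\Rad^2B\neq0$.

Let $M=B/\Rad^2B$ and $J=\left(\begin{smallmatrix}F&M\\0&\kk\end{smallmatrix}\right)$, with diagonal idempotents $f,e$. Then $\Rad^2J=0$. As in Lemma~\ref{bridge}, the part of $f\,\U(J)e$ of degree one in $M$ is the $B$-module $M$. If $\gr\U(J)$ were quadratic, the $\gr B$-module $\gr M$ would be defined by linear relations. But $\gr M=\gr B/(\gr B)_{\ge2}$ has no linear relations and is not free. So $\gr\U(J)$ is not Koszul.
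\end{ex}

\section{Jordan algebras with larger radical}\label{larger}

\subsection{Monomial algebras}
Let $\kk$ be algebraically closed, of any characteristic, and let $S$ be standard. Let $M=\bigoplus_\alpha M_\alpha$ be a direct sum of simple unital $S$-bimodules. We call the indices $\alpha$ \emph{colors}. Let $\Gamma$ be a set of unordered pairs of colors, not necessarily distinct.

The \emph{monomial Jordan algebra} $J_\Gamma$ is generated by $S$ and $M$, subject to the multiplication of $S$, the action of $S$ on $M$, and the relations
$$\{M_\alpha,S,M_\beta\}=0\quad\text{if }\{\alpha,\beta\}\in\Gamma,\qquad P_{M_\alpha}S=0\quad\text{if }\{\alpha,\alpha\}\in\Gamma.$$
For $\ch\kk\ne2$ these relations say that $M_\alpha\circ M_\beta=0$ for $\{\alpha,\beta\}\in\Gamma$. In that case every Jordan algebra with radical squared zero is monomial, with $\Gamma$ the set of all pairs, by the principal theorem and complete reducibility \cite{Jac68}.

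Let $(Q,\cR)$ be the quiver with relations of $D=\U(S\ltimes M)$. Each $M_\alpha$ either lies in $K_0$ or corresponds to a basis vector of one of the spaces $W$, $W_L$. We give color $\alpha$ to the arrows of $\Omega(M_\alpha)$. The relations of Lemma~\ref{central} are homogeneous in the colors. Therefore the basic algebra of $\U(J_\Gamma)$ is $\kk Q/(\cR_\Gamma)$, where $\cR_\Gamma$ consists of the relations in $\cR$ whose pair of colors belongs to $\Gamma$.

We call two distinct colors \emph{linked} if they occur together in a commutation relation of $\cR$. Explicitly, they belong to the same exterior block, or they belong to the same block of type III and correspond to mutually dual $S_d$-modules. The \emph{support} of a linked pair is the set of vertices of the block in the first case, and the vertex $[e]$ in the second.

\begin{thm}\label{monomial}
Suppose that $\U(J_\Gamma)$ is finite-dimensional, as it is when $J_\Gamma$ is. Then $\U(J_\Gamma)$ is Koszul if and only if
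\begin{equation}\label{criterion}
\{\alpha,\gamma\}\in\Gamma\iff\{\beta,\gamma\}\in\Gamma
\end{equation}
for every linked pair $\alpha,\beta$ and every color $\gamma$ that has an arrow incident to the support of this pair.
\end{thm}
\begin{proof}
Suppose that $Q$ has a cycle of length two with colors $\alpha,\beta$, possibly equal. Then $\{\alpha,\beta\}\in\Gamma$. Otherwise no subpath of any power of the cycle would occur in a relation of $\cR_\Gamma$, and all these powers would be nonzero. Consequently $\cR_\Gamma$ contains all commutation relations and all relations within each exterior block. By $(\dagger)$, condition \eqref{criterion} implies \eqref{closure}. Hence it implies Koszulity by Lemma~\ref{groebner}.

Conversely, suppose that $\alpha,\beta,\gamma$ are as in the statement, with $\{\beta,\gamma\}\in\Gamma$ and $\{\alpha,\gamma\}\notin\Gamma$. By the previous paragraph, $\gamma$ does not lie in a common exterior block with $\alpha$. The involution of $D$ preserves $\Omega(M_\gamma)$ and fixes the central idempotent of $D_0$ corresponding to the support. So there are arrows $z$ and $z'$ of color $\gamma$ such that the tail of $z$ and the head of $z'$ lie in the support.

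Put $n=1$ if these two vertices coincide, and $n=2$ otherwise. The second case occurs only in an exterior block with two vertices. For $0\le i\le n$, let $r_i$ be the path in the block from the head of $z'$ to the tail of $z$ with color sequence
$$\underbrace{\beta,\dots,\beta}_{i},\ \alpha,\ \underbrace{\beta,\dots,\beta}_{n-i}.$$
Let $V$ be the span of the paths $p_i=zr_iz'$, which have length $\ell=n+3$. By $(\dagger)$, the only commutation relations that apply to these paths lie inside the $r_i$, and they permute the $p_i$ up to sign. Hence $V$ determines a direct summand of the reduced bar complex of $\kk Q/(\cR_\Gamma)$ in internal degree $\ell$.

For $0\le t\le n+1$, let $R_t\subset V$ be the subspace spanned by the relations placed in positions $t+1,t+2$, counted from the left. In homological degrees $\ell$, $\ell-1$ and $\ell-2$, our summand is
$$V\longrightarrow\bigoplus_{t=0}^{n+1}V/R_t\longrightarrow\bigoplus_{t<t'}V/(R_t+R_{t'}).$$
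Let $\xi_0,\dots,\xi_n$ be the coordinates in the basis $p_0,\dots,p_n$. The product of $z$ or $z'$ with the adjacent arrow is a relation exactly when that arrow has color $\beta$. For $n=2$, the product of two arrows of color $\beta$ is also a relation. Therefore
$$R_0=\{\xi_0=0\},\qquad R_t=\{\xi_{t-1}=\pm\xi_t\}\quad(1\le t\le n),\qquad R_{n+1}=\{\xi_n=0\}.$$
These are $n+2$ distinct hyperplanes in a space of dimension $n+1$. So the three terms of the complex have dimensions $n+1$, $n+2$ and $0$. It follows that $\Tor_{\ell-1}$ is nonzero in internal degree $\ell$, and the algebra is not Koszul.
\end{proof}

The image of $J_\Gamma$ in $\U(J_\Gamma)$ has the same envelope as $J_\Gamma$. Thus each of the following examples produces finite-dimensional special Jordan algebras.

\begin{ex}
Let $S=\kk^r$. For $1\le\alpha<r$, let $M_\alpha$ be one-dimensional in the Peirce space $(\alpha,\alpha+1)$, and let $\Gamma$ consist of the pairs $\{\alpha,\alpha\}$. The envelope is the path algebra of the doubled quiver $A_r$ modulo the cycles of length two. The image of $J_\Gamma$ is the Jordan algebra of upper triangular matrices, whose radical has nilpotency index $r$. One may also replace one $M_\alpha$ by any number of copies with zero products among them. The envelope remains finite-dimensional and \eqref{criterion} holds, so it is Koszul.
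\end{ex}

\begin{ex}
Let $S=\kk e_1\oplus\kk e_2$, and let $M$ have a basis $x,y\in M_{11}$, $z\in M_{12}$. Let $\Gamma$ contain all pairs except $\{x,z\}$. The envelope has basis
$$e_1,\ e_2,\ x,\ y,\ xy,\ z^+,\ z^-,\ xz^+,\ z^-x,\ z^-xz^+.$$
The image of $J_\Gamma$ is the seven-dimensional algebra spanned by $e_1$, $e_2$, $x$, $y$, $z$, $x\circ z$ and $P_zx$. The colors $x,y$ are linked, and \eqref{criterion} fails for $\gamma=z$. So this envelope is quadratic but not Koszul.
\end{ex}

\subsection{Local algebras}
Now let $\kk$ be any field of characteristic different from $2$.

\begin{thm}\label{local}
Let $J$ be a finite-dimensional Jordan algebra with $J/\Rad J=\kk$. The following are equivalent:
\begin{enumerate}
\item $\U(J)$ is Koszul;
\item $\gr\U(J)$ is quadratic;
\item $\Rad^2J=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Koszul algebras are quadratic, and (3) gives $\U(J)=\Lambda(\Rad J)$. It remains to deduce (3) from (2). Put $N=\Rad J$, $N^{(2)}=N\circ N$, $N^{(3)}=N^{(2)}\circ N$ and $W=N/N^{(2)}$. The ideal $\nn$ of $A=\U(J)$ generated by $N$ is nilpotent, by Jacobson's theorem on weakly closed sets of nilpotent operators \cite[II.2]{Jac62}. Hence $\nn=\Rad A$.

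Suppose that $N^{(2)}\neq0$. Since $N$ is nilpotent, there is a linear form $\xi$ on $N$ that vanishes on $N^{(3)}$ but not on $N^{(2)}$. Then $q(\bar m)=\xi(m^2)$ is a nonzero quadratic form on $W$. Let $C$ be its Clifford algebra, and let $G$ be the graded subalgebra of $C[t]$ generated by $Wt$. It contains $t^2$, so it is infinite-dimensional.

The linear map $N\to G/G_{\ge3}$ given by $m\mapsto\bar mt+\xi(m)t^2$ preserves squares. It therefore induces an epimorphism $A\to G/G_{\ge3}$. The space $\nn/\nn^2$ is a quotient of $W$ and maps onto $G_1=W$, so it equals $W$. Thus every quadratic relation of $\gr A$ holds in $G$. If $\gr A$ were quadratic, it would map onto $G$. This is impossible, since $A$ is finite-dimensional.
\end{proof}

\begin{Cor}
Let $J$ be any finite-dimensional Jordan algebra such that $\U(J)$ is Koszul. Then every quotient $J'$ of $J$ with $J'/\Rad J'=\kk$ satisfies $\Rad^2J'=0$.
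\end{Cor}
\begin{proof}
The map $J\to\kk$ singles out a simple ideal of $J/\Rad J$. Lift its unit to an idempotent $e\in J$. Then $J'$ is a quotient of $J''=J/(1-e)$, and $J''/\Rad J''=\kk$. With $A=\U(J)$, we have $\U(J'')=A/A(1-e)A$. The idempotent $e$ is conjugate in $A$ to an idempotent of degree zero, so this quotient is a quadratic algebra. Apply Theorem~\ref{local} to $J''$.
\end{proof}

\begin{Rem}\label{universal}
For a unital associative algebra $B$, one has $\U(M_3(B)^+)\simeq M_3(B)\times M_3(B^{\rm op})$, see \cite[Chapter III]{Jac68}. This envelope is Koszul if and only if $B$ is. A criterion for all Jordan algebras would therefore include a criterion for all finite-dimensional associative algebras.
\end{Rem}

\section{Building blocks}

In this section we list the blocks that occur in Theorem~\ref{main} over an algebraically closed field. The last column of the table gives the degree $n\ge2$ part of the basic algebra. A block of type III is the $\sqcap$-product of the parts attached to the sets $\{L,L^*\}$, and these parts vanish in degrees above two.

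\medskip
\centerline{{\bf Table 1:} Blocks in arbitrary characteristic}
\smallskip
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Type & Quiver & Degree $n\geq 2$\\ \hline
I, or II with $\dim X$ odd & one vertex with loops & $\Lambda^nW$\\ \hline
II with $\dim X$ even & $\bullet\rightleftarrows\bullet$ & $\Lambda^nW\oplus\Lambda^nW$\\ \hline
III, $L\not\simeq L^*$ & $[L]\rightleftarrows[e]\rightleftarrows[L^*]$ & $W_L\otimes W_{L^*}$ for $n=2$\\ \hline
III, $L$ alternating & $[e]\rightleftarrows[L]$ & $S^2W_L$ for $n=2$\\ \hline
III, $L\simeq L^*$ not alternating & $[e]\rightleftarrows[L]$ & $\Lambda^2W_L$ for $n=2$\\ \hline
\end{tabular}
\end{center}
\medskip

For a split extension $S\ltimes M$, the total number of arrows from $L$ to $L'$ is
$$\dim\Hom_S(M,\Hom_\kk(L,L')),$$
by the universal property of $\Omega(M)$. If $S$ has no ideals of degree at most two, there are no blocks and $\Rad^2\U(J)=0$, in agreement with \cite{KOSh}.

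\begin{Rem}
For $S_d=H_n(\mathcal C)$ with $\dim\mathcal C=2$, $4$ and $1$, we obtain the third, fourth and fifth rows respectively. This agrees with \cite[Proposition 4.16]{KS}. In Section~5 of \cite{KS} the entries for $\mathfrak{sp}(2n)$ and $\mathfrak{so}(4n)$ should be exchanged, because the types of their invariant forms are interchanged in Lemma~6.1 there.
\end{Rem}

\section{Appendix}

Here we prove the fact about semisimple algebras used above. For $\ch\kk\neq2$ it is classical \cite{Jac68}. The argument with matrix units goes back to Jacobson and Rickart \cite{JR}.

\begin{lem}
If $S$ is a separable Jordan algebra, then $\U(S)$ is separable.
\end{lem}
\begin{proof}
We may assume that $\kk$ is algebraically closed. The envelope of a direct sum is the product of the envelopes. By \eqref{isotope} we may therefore assume that $S$ is one of the algebras in Theorem~\ref{classification}. The case $S=\kk$ is clear. The case $S=J(X,q)$ is the computation of Lemma~\ref{exterior} with $W=0$.

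Let $S=H_n(\mathcal C)$ with $n\ge3$. For $a\ne b$ and $c\in\mathcal C$, let $c[ab]\in S$ be the matrix with entries $c$ and $\bar c$ in positions $(a,b)$ and $(b,a)$. Put $c_{ab}=e_a\,c[ab]\,e_b\in\U(S)$ and $1_{aa}=e_a$. For distinct $a,b,i$, the identities $1[ab]^2=e_a+e_b$ and $c[ab]\circ d[bi]=(cd)[ai]$ give
$$1_{ab}1_{ba}=e_a,\qquad c_{ab}d_{bi}=(cd)_{ai}.$$
Thus the $1_{ab}$ are matrix units. The element $\phi(c)=1_{1a}c_{ab}1_{b1}$ is unchanged when $a$ or $b$ is replaced by a third index. Since $n\ge3$, it does not depend on the pair $a\ne b$. Moreover,
$$\phi(c)\phi(d)=c_{12}d_{23}1_{31}=\phi(cd).$$
Hence $\U(S)=M_n(\phi(\mathcal C))$, where $\phi(\mathcal C)$ is an associative quotient of $\mathcal C$. This quotient is semisimple, and it is zero if $\mathcal C$ is the octonion algebra.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Berg} G. M. Bergman, The diamond lemma for ring theory, Adv. Math. 29 (1978), 178--218.

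\bibitem{CQ} J. Cuntz, D. Quillen, Algebra extensions and nonsingularity, J. Amer. Math. Soc. 8 (1995), 251--289.

\bibitem{GH} E. L. Green, R. Q. Huang, Projective resolutions of straightening closed algebras generated by minors, Adv. Math. 110 (1995), 314--333.

\bibitem{Jac54} N. Jacobson, Structure of alternative and Jordan bimodules, Osaka Math. J. 6 (1954), 1--71.

\bibitem{Jac62} N. Jacobson, Lie algebras, Interscience, 1962.

\bibitem{Jac68} N. Jacobson, Structure and representations of Jordan algebras, AMS Colloq. Publ. 39, 1968.

\bibitem{Jac81} N. Jacobson, Structure theory of Jordan algebras, University of Arkansas Lecture Notes, 1981.

\bibitem{JR} N. Jacobson, C. E. Rickart, Homomorphisms of Jordan rings of self-adjoint elements, Trans. Amer. Math. Soc. 72 (1952), 310--322.

\bibitem{KOSh} I. Kashuba, S. Ovsienko, I. Shestakov, Representation type of Jordan algebras, Adv. Math. 226 (2011), 385--418.

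\bibitem{KS} I. Kashuba, V. Serganova, Special modules over Jordan algebras, arXiv:2509.23070.

\bibitem{Loos} O. Loos, Jordan pairs, Lecture Notes in Math. 460, Springer, 1975.

\bibitem{McC71} K. McCrimmon, Representations of quadratic Jordan algebras, Trans. Amer. Math. Soc. 153 (1971), 279--305.

\bibitem{McC78} K. McCrimmon, Peirce ideals in Jordan algebras, Pacific J. Math. 78 (1978), 397--414.

\bibitem{Pr} S. B. Priddy, Koszul resolutions, Trans. Amer. Math. Soc. 152 (1970), 39--60.

\end{thebibliography}

\end{document}
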